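\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dd}{\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
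\def\s{\mathfrak{s}}
\def\F{\mathfrak{F}}
\def\tp{\tilde{\mathfrak{p}}}
\def\tg{\tilde{\mathfrak{g}}}
\def\tE{\tilde{E}}

\begin{document}

\title[Conjugacy and isomorphism of parabolic subalgebras]{Conjugacy and isomorphism classes of parabolic subalgebras of finitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the parabolic subalgebras, and in particular the Borel subalgebras, of $\gl_\infty$, $\sl_\infty$, $\so_\infty$, and $\sp_\infty$ up to automorphisms of the ambient Lie algebra. The complete invariant is a labeled countable ordered set together with a space of traces, and we determine exactly which invariants occur.

We also classify these subalgebras as abstract Lie algebras. After an explicit reduction of the natural representations, isomorphic parabolic subalgebras are conjugate. If they stabilize no line, then every isomorphism between them is a conjugation.
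\end{abstract}

\maketitle

\section{Introduction}

The Borel subalgebras of $\gl_\infty$, $\sl_\infty$, $\so_\infty$, and $\sp_\infty$ were described in terms of generalized flags by Dimitrov and Penkov \cite{DiP} and by Dan-Cohen \cite{D}. Parabolic subalgebras were treated in \cite{DP, DPW}, and Dan-Cohen and Penkov determined their Levi components in \cite{DP2}. In finite dimensions such descriptions culminate in a conjugacy theorem: there is one Borel subalgebra up to conjugacy, and parabolic subalgebras correspond to subsets of the Dynkin diagram. Our aim is to supply the corresponding theorem for finitary Lie algebras. To each parabolic subalgebra we attach a \emph{diagram}, which consists of a labeled countable ordered set and a space of traces. Theorem~\ref{conjugacy} states that diagrams, which are defined by a short list of axioms, are in bijection with the classes of parabolic subalgebras under the automorphism group.

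Our second main result, Theorem~\ref{isomorphism}, solves the isomorphism problem. The abstract Lie algebra structure of a parabolic subalgebra determines whether the ambient algebra is linear, orthogonal, or symplectic, and it determines the diagram up to the deletion of certain end points. The classical approach through root decompositions is not available here, since a Borel subalgebra may consist entirely of nilpotent elements \cite{DiP}. Instead we reconstruct the natural representation of a parabolic subalgebra $\p$ by asking which subspaces $[x,\p]$ have infinite-dimensional intersection. One consequence is that each of the four Lie algebras has continuum many pairwise nonisomorphic locally nilpotent Borel subalgebras. Another is that each isomorphism class of Levi components found in \cite{DP2} is shared by continuum many pairwise nonisomorphic parabolic subalgebras.

The closest earlier results known to us concern the splitting case, in which the flags are spanned by subsets of dual bases and the conjugacy problem is elementary; see for instance \cite{N}. For splitting parabolic subgroups $P$, the automorphisms and isomorphisms of the ind-varieties $G/P$ were determined by Ignatyev and Penkov \cite{IP} and by Fresse and Penkov \cite{FP}. For rings and groups of triangular matrices indexed by a chain, automorphism and reconstruction theorems are due to Levchuk \cite{L} and to Droste and G\"obel \cite{DrG}, among others. Two of our tools are classical. The back-and-forth construction of isometries goes back to Mackey \cite{M} and Kaplansky \cite{K}, and Gross developed it for lattices of subspaces \cite{G}; see \cite{GK} for the difficulties which general infinite chains present. The passage from a collineation to a linear map follows the usual pattern of isomorphism theorems for classical groups \cite{Ba}.

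\section{Preliminaries}

\subsection{Background on finitary Lie algebras}

The ground field is $\C$. We treat three cases at once. In each of them $E$ is a vector space of countably infinite dimension with a nondegenerate bilinear form satisfying $\la u,v\ra=\eps\la v,u\ra$.
\begin{itemize}
\item In the \emph{linear case}, $\eps=1$ and $E=V\oplus V_*$ with $V$ and $V_*$ isotropic. We call $V$ and $V_*$ the \emph{sides} of $E$, and we say that they are \emph{opposite}.
\item In the \emph{orthogonal case} ($\eps=1$) and the \emph{symplectic case} ($\eps=-1$), there is only one side $V=E$, and it is opposite to itself.
\end{itemize}
A vector is \emph{pure} if it lies in a side, and a subspace is \emph{graded} if it is spanned by pure vectors. For a subspace $F$ of a side, $F^\perp$ is its orthogonal space in the opposite side. The \emph{closure} of $F$ is $F^{\perp\perp}$.

Let $u\otimes v$ act on $E$ by $w\mapsto\la w,v\ra u$, and put $u\dd v:=u\otimes v-\eps\, v\otimes u$. The elements $u\dd v$ with $u$ and $v$ in opposite sides span a Lie algebra $\g(E)$, and
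$$(u\dd v)w=\la w,v\ra u-\eps\la w,u\ra v,\qquad [x,u\dd v]=xu\dd v+u\dd xv$$
for $x\in\g(E)$. In the three cases $\g(E)$ is $\gl(V,V_*)\cong\gl_\infty$, $\so(V)\cong\so_\infty$, and $\sp(V)\cong\sp_\infty$. It acts faithfully on each side. Every $x\in\g(E)$ has finite rank and lies in $xE\otimes xE$, and its kernel consists of the vectors orthogonal to $xE$. Throughout, $\g$ denotes either $\g(E)$ or, in the linear case, the subalgebra $\sl(V,V_*)\cong\sl_\infty$ of elements traceless on $V$.

An \emph{isometry} is a linear bijection which preserves the forms and maps sides onto sides; it may interchange $V$ and $V_*$. Two subalgebras of $\g$ are \emph{conjugate} if an isometry of $E$ carries one to the other. This is the same as conjugacy under $\operatorname{Aut}\g$, because every automorphism of $\g$ is induced by an isometry. That well-known fact is also the case $\p=\tp=\g$ of Proposition~\ref{noends}.

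\begin{lemma}\label{basic}
Let $F$ be a subspace of a side, and $U$ a finite-dimensional subspace of the opposite side. Every linear function on $U$ vanishing on $U\cap F^\perp$ is given by pairing with a vector of $F$. Moreover, $(F\cap U^\perp)^\perp=F^\perp+U$.
\end{lemma}

\begin{proof}
The image of $F$ in $U^*$ has annihilator $U\cap F^\perp$, which gives the first claim. A vector orthogonal to $F\cap U^\perp$ defines a function on $F$ which factors through $F\to U^*$. This function is therefore also defined by a vector of $U$.
\end{proof}

\subsection{Background on parabolic subalgebras}

A \emph{Borel subalgebra} of $\g$ is a maximal locally solvable subalgebra, and a subalgebra containing one is \emph{parabolic}.

A \emph{pair} in a chain of subspaces consists of two members $F'\subsetneq F''$ with no member between them. The chain is a \emph{generalized flag} if each member belongs to a pair and each nonzero vector lies in $F''\setminus F'$ for some pair. We call this pair the \emph{level} of the vector. A generalized flag is \emph{semiclosed} if in every pair the closure of $F'$ is $F'$ or $F''$.

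By a \emph{taut flag} $\F$ in $E$ we mean a semiclosed generalized flag in each side, such that for every member $F$ the subspace $F^\perp$ is zero or a union of members. By \cite[Proposition 3.3]{DP}, this is a taut couple in the linear case and a self-taut generalized flag otherwise. In the orthogonal case we require in addition:
\begin{equation}\label{convention}
\text{$\F$ has no pair $L\subset M$ with $L$ closed, $M=M^\perp$, and $\dim M/L=1$.}
\end{equation}
When three self-taut generalized flags have the same stabilizer, \eqref{convention} selects the coarsest of them \cite[Theorem 2.8]{DPW}.

Let $A$ be the set of pairs $F'_t\subset F''_t$ of $\F$, ordered by inclusion; in the linear case it consists of two chains. Put $\gr_t:=F''_t/F'_t$. Let $C$ be the set of $c\in A$ for which $F'_c$ is closed. We call its elements \emph{blocks}, and a block $c$ is \emph{finite} or \emph{infinite} according to $\dim\gr_c$. By \cite[Proposition 3.4]{DP} there is an involution $c\mapsto c^*$ of $C$ with $(F''_c)^\perp=F'_{c^*}$. In particular $\gr_c$ and $\gr_{c^*}$ are nondegenerately paired. We write $\St_\F$ for the stabilizer of $\F$ in $\g(E)$, and $\tau_c(x)$ for the trace of $x\in\St_\F$ on $\gr_c$.

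The following theorem combines \cite[Theorems 5.6 and 6.6]{DP} with \cite[Theorem 2.8]{DPW}; see also \cite[Section 2.2]{DP2}.

\begin{theorem}\label{known}
A subalgebra $\p\subset\g$ is parabolic if and only if there is a taut flag $\F$ with
$$\{x\in\St_\F\cap\g\mid\tau_c(x)=0\text{ for all infinite blocks }c\}\subset\p\subset\St_\F.$$
The taut flag $\F$ is uniquely determined by $\p$.
\end{theorem}

\section{Conjugacy classes of parabolic subalgebras}

We first classify taut flags up to isometry, and then take the traces into account. The ordered set $A$ with the dimensions of its quotients does not record which members of $\F$ are orthogonal to each other. We record this by adding a formal dual $t^*$ for each pair $t$ which is not a block.

\begin{definition}\label{type}
A \emph{type} is an at most countable ordered set $T$, with an order-reversing involution $t\mapsto t^*$ and a function $d:T\to\{0,1,2,\ldots,\infty\}$. In the linear case $T$ consists of two mutually incomparable chains interchanged by $*$, and in the other cases $T$ is a chain. With $A:=\{t\mid d(t)>0\}$ and $C:=A\cap A^*$, we require the following.
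\begin{enumerate}
\item[(T1)] $T=A\cup A^*$, $\sum_t d(t)=\infty$, and $d(c)=d(c^*)$ for $c\in C$.
\item[(T2)] If $t\in A\setminus C$, then $t$ is not minimal, and for every $s<t$
$$\sum_{s\le r<t}d(r)=\sum_{s\le r<t}d(r^*)=\infty.$$
\item[(T3)] In the symplectic case, $d(c)$ is even or infinite if $c=c^*$. In the orthogonal case, no $c\in C$ with $d(c)=1$ has $c^*$ as its immediate successor.
\end{enumerate}
\end{definition}

Suppose we are given a generalized flag in each side of $E$, and an identification of the ordered set of pairs with $A\subset T$ such that $\dim\gr_t=d(t)$. For $t\in T$, let $E_{\le t}$ and $E_{<t}$ be the sums of the $F''_s$ over the $s\in A$ with $s\le t$ and $s<t$, respectively. We speak of a \emph{flag of type $T$} if
\begin{align}
(E_{\le t})^\perp&=E_{<t^*}\quad\text{for all }t\in A,\label{perp1}\\
(E_{<t})^\perp&=E_{<t^*}\quad\text{for all }t\in A\setminus C.\label{perp2}
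\end{align}

\begin{prop}\label{types}
Every taut flag is a flag of a uniquely determined type. Conversely, for every type $T$ flags of type $T$ exist, and they are taut.
\end{prop}

\begin{proof}
Let $\F$ be a taut flag. For $t\in A\setminus C$, the subspace $(F''_t)^\perp$ determines a cut in the chain of pairs of the opposite side. Distinct $t$ give distinct cuts, as $F''_t$ is closed. Insert a new element $t^*$ into this cut, and put $d(t^*):=0$ and $t^{**}:=t$. This defines $T$, and \eqref{perp1}, \eqref{perp2} hold.

We check that $*$ reverses the order. For $s,t\in A$ in opposite sides, both $s<t^*$ and $t<s^*$ mean that $\la F''_s,F''_t\ra=0$. Since $T=A\cup A^*$, it remains to show that $s<t$ implies $t^*<s^*$ for $s,t\in A$. This is clear if $(F''_t)^\perp\ne(F''_s)^\perp$. Otherwise neither $F''_s$ nor $F'_t$ is closed. Then $s\in C$ and $t\notin C$, and $t^*$ was inserted directly below $s^*$.

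Condition (T1) is clear, and (T3) follows from the nondegeneracy of $\gr_c$ for $c=c^*$ and from \eqref{convention}. To prove (T2), let $t\in A\setminus C$. Some $F''_b$ is not orthogonal to $F''_t$, and then $b^*<t$. Now let $s<t$. If $s\in A\setminus C$, then $F''_s$ is closed, so $E_{<t^*}\subsetneq E_{<s^*}$, and there is $b\in A$ with $s<b^*<t$. We may therefore assume $s^*\in A$. By \eqref{perp1}, the spaces $E_{\le t}/E_{<s}$ and $E_{\le s^*}/E_{<t^*}$ are nondegenerately paired. By \eqref{perp2}, the proper subspace $E_{<t}/E_{<s}$ of the first has zero annihilator in the second. Hence $E_{\le s^*}/E_{<t^*}$ and $E_{<t}/E_{<s}$ are infinite dimensional, which is (T2).

Next consider a flag of type $T$, without assuming that the form is nondegenerate. For each $r\in A$ there is $t\in A$ with $t^*\le r$, by (T2). So \eqref{perp1} implies nondegeneracy. It also implies that the orthogonal space of any member is zero or a union of members, and that $E_{<c}$ is closed for $c\in C$. For $t\in A\setminus C$, the closure of $E_{<t}$ is $(E_{<t^*})^\perp\supset E_{\le t}$. If $r\in A$ and $r>t$, then by (T2) there is $s\in A$ with $t<s^*\le r$. No vector of level $r$ is orthogonal to $E_{\le s}\subset E_{<t^*}$, so the closure is $E_{\le t}$. Since (T3) gives \eqref{convention}, the flag is taut, and $C$ is its set of blocks. By \eqref{perp1}, the flag determines the involution on $C$ and the relation $s<t^*$ for $s,t\in A$. This proves the uniqueness of the type.

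It remains to construct a flag of type $T$. Take a basis $\{e_i\}$ with $d(t)$ vectors of level $t$ for each $t$, and let $t_i$ be the level of $e_i$. Put $\la e_i,e_j\ra=0$ unless $t_i\ge t_j^*$. Choose the other entries algebraically independent over $\Q$, subject only to $\la e_i,e_j\ra=\eps\la e_j,e_i\ra$. Then $E_{\le t}$ is orthogonal to $E_{<t^*}$.

We claim that a vector $v$ of level $r$ cannot be orthogonal to infinitely many $e_j$ with $t_j\ge r^*$. Let $I$ be the finite support of $v$. For each such $j\notin I$, the set $I_j:=\{i\in I\mid\la e_i,e_j\ra\ne0\}$ is nonempty. Among infinitely many $j$ we can find $|I_0|$ indices with the same set $I_j=I_0$. The resulting square matrix $(\la e_i,e_j\ra)_{i\in I_0}$ has algebraically independent entries and is invertible. This proves the claim.

Now let $t\in A$, and let $v$ have level $r\ge t^*$. If $r$ is a finite block, the pairing of $\gr_r$ with $\gr_{r^*}$ is generic, hence nondegenerate (by (T3) when $r=r^*$). Otherwise infinitely many $t_j$ satisfy $r^*\le t_j\le t$, either because $d(r^*)=\infty$ or by (T2). In both cases $v\notin(E_{\le t})^\perp$, which proves \eqref{perp1}. If $t\notin C$, then infinitely many $t_j$ satisfy $r^*\le t_j<t$ by (T2), and \eqref{perp2} follows.
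\end{proof}

We note that
\begin{equation}\label{perp3}
(E_{<t})^\perp=E_{\le t^*}\quad\text{if $t\in A$ is not an infinite block.}
\end{equation}
For $t\notin C$ this is \eqref{perp2}. For a finite block it holds because $(E_{<t})^\perp/E_{<t^*}$ contains $\gr_{t^*}$ and has dimension at most $d(t)$.

\begin{prop}\label{witt}
Let $E$ and $\tE$ belong to the same case and carry flags of the same type $T$. Then there is an isometry $E\to\tE$ which maps $E_{\le t}$ onto $\tE_{\le t}$ for all $t\in T$.
\end{prop}

\begin{proof}
For each $t\in A$ which is not an infinite block, fix an isomorphism $\iota_t:E_{\le t}/E_{<t}\to\tE_{\le t}/\tE_{<t}$. Do this so that the pairings between the quotients at $c$ and $c^*$ are preserved for all finite blocks $c$. Consider linear bijections $\psi:U\to\tilde U$ between finite-dimensional graded subspaces which preserve the forms, send pure vectors to pure vectors of the same level, and are compatible with the $\iota_t$. We show that such a map extends to $U+\C v$ for any pure $v\notin U$. Applying this alternately to $\psi$ and $\psi^{-1}$, along pure bases of $E$ and $\tE$, then yields the isometry.

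Replace $v$ by a pure vector of least level $t$ in $v+U$, so that $v\notin U+E_{<t}$. It suffices to find $\tilde v\in\tE_{\le t}$ such that
\begin{enumerate}
\item[(a)] $\tilde v\notin\tilde U+\tE_{<t}$, and $\iota_t$, if defined, sends the class of $v$ to that of $\tilde v$;
\item[(b)] $\la\tilde v,\psi u\ra=\la v,u\ra$ for all $u\in U$;
\item[(c)] $\la\tilde v,\tilde v\ra=\la v,v\ra$.
\end{enumerate}
Indeed, if $u\in U$ lies in the side of $v$ and has level $s$, then both $v+u$ and $\tilde v+\psi u$ have level $\max(s,t)$.

Suppose $t$ is not an infinite block. Choose $v_0$ in the class prescribed by $\iota_t$; it satisfies (a). The function $\psi u\mapsto\la v,u\ra-\la v_0,\psi u\ra$ vanishes on $\tilde U\cap\tE_{\le t^*}$. By \eqref{perp3} and Lemma~\ref{basic}, we achieve (b) by adding a vector of $\tE_{<t}$ to $v_0$.

Suppose $t$ is an infinite block. By \eqref{perp1} and Lemma~\ref{basic}, some $v_0\in\tE_{\le t}$ satisfies (b). The space $Z$ of vectors in $\tE_{\le t}$ orthogonal to $\tilde U$ and $v_0$ has finite codimension in $\tE_{\le t}$. Since $d(t)=\infty$, some vector of $v_0+Z$ satisfies (a) as well.

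Condition (c) is vacuous except in the orthogonal case with $t\ge t^*$. If $t=t^*$ is a finite block, it follows from (a). If $t=t^*$ is an infinite block, the form on $Z$ has infinite rank, so there are isotropic $a,b\in Z$ with $\la a,b\ra=1$. Then $\tilde v:=v_0+a+\lambda b$ satisfies (b), and it satisfies (c) for a suitable $\lambda$. It satisfies (a) because $\la\tilde v,b\ra=1$ while $b$ is orthogonal to $\tilde U+\tE_{<t}$.

Finally let $t>t^*$, and let $\tilde v$ satisfy (a) and (b). We have $(\tE_{<t})^\perp\subset\tE_{<t}$, by \eqref{perp1} for $t^*$ if $t\in C$ and by \eqref{perp2} otherwise. So (a) and Lemma~\ref{basic} provide $w\in\tE_{<t}\cap\tilde U^\perp$ with $\la\tilde v,w\ra\ne0$. Every vector $\tilde v+\lambda w$ satisfies (a) and (b). As $\la\tilde v+\lambda w,\tilde v+\lambda w\ra$ is a nonconstant polynomial in $\lambda$, one of them satisfies (c).
\end{proof}

Let $\F$ be a flag of type $T$. Any $x\in\St_\F$ acts by zero on $\gr_t$ for $t\in A\setminus C$, since $E_{\le t}\subset E_{<t}+\ker x$ by \eqref{perp2} and Lemma~\ref{basic}. Let $\a(T)$ be the space of finitely supported functions $\theta:C\to\C$ with $\theta(c^*)=-\theta(c)$. The traces $\tau_c$ define a map $\tau:\St_\F\to\a(T)$ which vanishes on commutators.

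If $u$ has level $t$, we call the vectors of $E_{\le t^*}$ the \emph{partners} of $u$. On nonzero pure vectors this relation is symmetric. For a partner $v$ of $u$, \eqref{perp1} gives
\begin{equation}\label{partner}
u\dd v\in\St_\F\qquad\text{and}\qquad\tau(u\dd v)=\la u,v\ra(\delta_t-\delta_{t^*}),
\end{equation}
where $\la u,v\ra=0$ unless $t$ is a block and $v$ has level $t^*$. In particular $\tau$ is surjective. The image $\a_\g(T)$ of $\St_\F\cap\g$ is $\a(T)$ if $\g=\g(E)$. If $\g=\sl(V,V_*)$, it consists of the functions with sum zero on each of the two chains.

\begin{definition}
A \emph{diagram} for $\g$ is a pair $(T,\Theta)$, where $T$ is a type and $\Theta\subset\a_\g(T)$ is a subspace containing every element of $\a_\g(T)$ which vanishes on the infinite blocks. An \emph{isomorphism} of diagrams is a bijection preserving the order, $*$, $d$, and $\Theta$. The \emph{diagram of a parabolic subalgebra} $\p$ consists of the type of its taut flag and $\Theta=\tau(\p)$.
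\end{definition}

\begin{theorem}\label{conjugacy}
Let $\g$ be $\gl_\infty$, $\sl_\infty$, $\so_\infty$, or $\sp_\infty$. Sending a parabolic subalgebra to its diagram gives a bijection from the conjugacy classes of parabolic subalgebras of $\g$ to the isomorphism classes of diagrams for $\g$.
\end{theorem}

\begin{proof}
By Theorem~\ref{known}, the parabolic subalgebras with a given taut flag of type $T$ are exactly the subalgebras $\tau^{-1}(\Theta)$, where $(T,\Theta)$ is a diagram. The map is well defined on conjugacy classes, by the uniqueness of the flag and of its type. Proposition~\ref{witt} shows that every isomorphism of types is induced by an isometry, so the map is injective. Applied to trivial flags, the same proposition shows that all spaces $E$ of a given case are isometric. Surjectivity therefore follows from Proposition~\ref{types}.
\end{proof}

In the linear case it is convenient to draw only the chain belonging to $V$, and to label its point $t$ by $(d(t),d(t^*))$. For example, let $V_0\subset V$ be a dense hyperplane. Then $\sl(V_0,V_*)$ is a parabolic subalgebra of $\sl(V,V_*)$, and its chain has two points, labeled $(\infty,\infty)$ and $(1,0)$ in increasing order. This subalgebra is isomorphic to $\sl(V,V_*)$, whose chain has one point. We will see that such end points account for all isomorphisms between nonconjugate parabolic subalgebras.

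\section{Recovering the natural representation from a parabolic subalgebra}

Fix a parabolic subalgebra $\p\subset\g$ with taut flag $\F$ and diagram $(T,\Theta)$. By \eqref{partner}, $u\dd v\in\p$ whenever $u$ and $v$ are orthogonal partners.

A \emph{cap} is an element of $A\setminus C$ which is maximal in $T$. A vector of level $t$ has a nonzero partner unless $t$ is a cap. Indeed, $E_{\le t^*}=0$ means that no element of $A^*$ is greater than or equal to $t$, and by (T2) this forces $t$ to be a cap.

Let $T^\red$ be obtained from $T$ by deleting each cap $t$ together with $t^*$. Let $E^\red$ be obtained from $E$ by replacing the side $E_{\le t}$ with $E_{<t}$ for each cap $t$. By (T2), an immediate predecessor of an element of $A\setminus C$ is an infinite block. It follows that $T^\red$ is a type without caps, and $E^\red$ carries a flag of this type. The elements of $\St_\F$ act by zero on $\gr_t$ for a cap $t$, so they lie in $\g(E^\red)$. The two flags therefore have the same stabilizer. Thus $\p$ is also a parabolic subalgebra of $\g\cap\g(E^\red)$, with the \emph{reduced diagram} $(T^\red,\Theta)$. We call $\p$ \emph{reduced} if $T$ has no caps.

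Let $E_f$ be the sum of the finite-dimensional subspaces $E_{\le t}$. All levels occurring in $E_f$ are finite blocks. Moreover $E_f$ is isotropic. For if $E_{\le s}$ and $E_{\le t}$ were finite dimensional with $s,t\in A$ and $s\ge t^*$, then $(E_{\le t})^\perp\subset E_{\le s}$ would have both finite dimension and finite codimension in its side.

Call a subspace \emph{ample} if it has finite codimension in an infinite-dimensional subspace of the form $E_{\le t}$ or $E_{<t}$. A finite intersection of ample subspaces of one side is ample. Call a family of nonzero pure vectors \emph{adapted} if, for every $t$, those of level $t$ are linearly independent in $\gr_t$. Every finite-dimensional graded subspace has an adapted basis.

\begin{lemma}\label{move}
Let $a_1,\ldots,a_n$ be adapted, with $a_1\notin E_f$. There is an ample subspace $H$ of the side of $a_1$ such that for every $b\in H$ some $z\in\p$ satisfies $za_1=b$ and $za_j=0$ for $j>1$. In particular, every finite-dimensional graded $\p$-submodule of $E$ lies in $E_f$.
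\end{lemma}

\begin{proof}
Let $t$ be the level of $a_1$. For each $r\in A$ with $r^*\le t$, Lemma~\ref{basic} and \eqref{perp1} provide $w_r\in E_{\le r}$ with $\la a_j,w_r\ra=\delta_{1j}$. If $b\in E_{\le r^*}$ is orthogonal to $w_r$ and to all $a_j$, then $z:=b\dd w_r$ is as required.

If $t\in C$, put $s:=t$. If $t\notin C$ has an immediate predecessor, call it $s$. In both cases $s\in C$ and $\dim E_{\le s}=\infty$, and we let $H$ consist of the vectors of $E_{\le s}$ orthogonal to $w_{s^*}$ and to all $a_j$. In the remaining case let $H$ consist of the vectors of $E_{<t}$ orthogonal to all $a_j$. If $b\in H$ has level $s$, then (T2) gives $r\in A$ with $s<r^*<t$, and $b$ is automatically orthogonal to $w_r$.
\end{proof}

For $x\in\g(E)\subset E\otimes E$ define
$$\Sigma(x):=\{(1\otimes\xi)(x)\mid\xi\in E^*,\ \xi(E_f)=0\}.$$
Write $x=\sum u_i\otimes a_i$, where the $a_i$ form an adapted basis of $xE$. Then $u_i$ lies in the side opposite to $a_i$, and $\Sigma(x)$ is spanned by those $u_i$ for which $a_i\notin E_f$. So $\Sigma(x)$ is graded, and it equals $xE$ when $E_f=0$. For a finite set $S\subset\p$, put $\Sigma(S):=\sum_{x\in S}\Sigma(x)$ and $[S,\p]:=\sum_{x\in S}[x,\p]$.

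\begin{prop}\label{tangent}
Let $S,S_1,\ldots,S_k$ be finite subsets of $\p$.
\begin{enumerate}
\item For every nonzero pure $u\in\Sigma(S)$ there is an ample subspace $H$ of the opposite side with $u\dd H\subset[S,\p]$.
\item The space $\bigcap_i[S_i,\p]$ is infinite dimensional if and only if $\bigcap_i\Sigma(S_i)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
With $x=\sum u_i\otimes a_i=-\eps\sum a_i\otimes u_i$ as above, we have
\begin{equation}\label{bracket}
[z,x]=\sum_i u_i\dd za_i\qquad\text{for }z\in\p.
\end{equation}
If $a_i\notin E_f$, Lemma~\ref{move} therefore gives an ample $H_i$ with $u_i\dd H_i\subset[x,\p]$. Taking linear combinations and intersecting the $H_i$ proves (1). Since $\bigcap_i\Sigma(S_i)$ is graded, the ``if'' part of (2) follows from (1).

If $a_i\in E_f$, then $\p a_i$ is finite dimensional. So by \eqref{bracket} there is a finite-dimensional $U\subset E$, containing every $\Sigma(S_i)$, such that $[S_i,\p]\subset\Sigma(S_i)\dd E+U\otimes U$ for all $i$. The image of $[S_i,\p]$ in $E\otimes(E/U)$ lies in $\Sigma(S_i)\otimes(E/U)$. If $\bigcap_i\Sigma(S_i)=0$, we conclude that $\bigcap_i[S_i,\p]\subset\g(E)\cap(E\otimes U)\subset U\otimes U$.
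\end{proof}

A \emph{point} of $\p$ is a subspace which is minimal among the nonzero finite intersections $\bigcap_i\Sigma(S_i)$. From now on $\tp\subset\tg$ is a second parabolic subalgebra, possibly belonging to a different case, and the objects attached to it carry a tilde.

\begin{cor}\label{points}
An isomorphism $\varphi:\p\to\tp$ induces a bijection $\pi$ from the points of $\p$ to the points of $\tp$ such that
$$K\subset\Sigma(S)\iff\pi(K)\subset\Sigma(\varphi S),\qquad\pi(\exp(z)K)=\exp(\varphi z)\pi(K)$$
for all points $K$, finite sets $S\subset\p$, and $z\in\p$.
\end{cor}

\begin{proof}
Consider the families of finite subsets of $\p$ in which any finitely many members $S_i$ satisfy $\bigcap_i\Sigma(S_i)\ne0$. As the spaces $\Sigma(S)$ are finite dimensional, $K\mapsto\{S\mid K\subset\Sigma(S)\}$ is a bijection from the points to the maximal such families. By Proposition~\ref{tangent}, $\varphi$ preserves these families, and this defines $\pi$. The operator $\exp(z)$ is defined because $z$ has finite rank. It is an isometry preserving $E_f$, so $\Sigma(\exp(\ad z)S)=\exp(z)\Sigma(S)$. The last formula follows.
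\end{proof}

\begin{prop}\label{noends}
Suppose $\p$ and $\tp$ are reduced, $E_f=0$, and $\tE_f=0$. Then $E$ and $\tE$ belong to the same case whenever $\p\cong\tp$, and every isomorphism $\varphi:\p\to\tp$ is induced by an isometry $E\to\tE$.
\end{prop}

\begin{proof}
Every nonzero pure vector has an infinite-dimensional space of orthogonal partners. Let $U$ be a finite-dimensional graded subspace with pure basis $\{u_i\}$. Choose orthogonal partners $a_i,b_i$ of $u_i$ so that all the vectors $u_i,a_i,b_i$ are linearly independent. Then $U=\Sigma(\{u_i\dd a_i\})\cap\Sigma(\{u_i\dd b_i\})$. The same holds in $\tE$. Hence the points are the pure lines, and $\pi$ induces an isomorphism between the lattices of finite-dimensional graded subspaces of $E$ and $\tE$.

Two distinct pure lines lie in the same side exactly when their span contains a third pure line. So $\pi$ restricts to a collineation from each side $Y$ of $E$ onto a side $\tilde Y$ of $\tE$. By the fundamental theorem of projective geometry \cite[Chapter III]{Ba}, it is induced by a bijection $\psi:Y\to\tilde Y$ which is semilinear with respect to an automorphism $\sigma$ of $\C$.

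For $z\in\p$, the linear maps $\psi\exp(z)\psi^{-1}$ and $\exp(\varphi z)$ act in the same way on the lines of $\tilde Y$, so they are proportional. Both are the identity on a subspace of finite codimension, so they are equal. Take $z=u\dd v$, where $u$ and $v$ are partners spanning an isotropic plane. Then $z^2=0$, and
$$1+\sigma(\lambda)\,\psi z\psi^{-1}=\exp(\lambda\varphi z)\qquad\text{for all }\lambda\in\C.$$
Thus $\sigma$ is holomorphic. It fixes $\Q$, so it is the identity. Combining the sides and differentiating, we obtain a linear bijection $\psi:E\to\tE$ with $\varphi(z)=\psi z\psi^{-1}$ for all $z\in\p$.

Put $B(u,v):=\la\psi u,\psi v\ra$. Let $a\in V$ be nonzero, and let $b\notin\C a$ be an orthogonal partner of $a$. The kernel of $a\dd b$ is the orthogonal space of its image $\Span\{a,b\}$ for both forms. Hence $B(\cdot,a)$ is a combination of $\la\cdot,a\ra$ and $\la\cdot,b\ra$. Varying $b$ shows that it is a multiple of $\la\cdot,a\ra$, and by linearity the factor is independent of $a$. Thus $B$ is a multiple of the form on $E$, and a multiple of $\psi$ is the desired isometry.
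\end{proof}

\section{Isomorphisms of parabolic subalgebras}

We can now state the second main theorem.

\begin{theorem}\label{isomorphism}
Let $\p\subset\g$ and $\tp\subset\tg$ be parabolic subalgebras, where each of $\g$, $\tg$ is one of $\gl_\infty$, $\sl_\infty$, $\so_\infty$, $\sp_\infty$. The following are equivalent:
\begin{enumerate}
\item $\p$ and $\tp$ are isomorphic Lie algebras;
\item $E$ and $\tE$ belong to the same case, and the reduced diagrams of $\p$ and $\tp$ are isomorphic;
\item some isometry $E^\red\to\tE^\red$ carries $\p$ to $\tp$.
\end{enumerate}
Moreover, if $\g$ is $\gl_\infty$ or $\sp_\infty$, or if $\p$ stabilizes no line in $E$, then every isomorphism $\p\to\tp$ is induced by an isometry $E^\red\to\tE^\red$.
\end{theorem}

When $E_f\ne0$, the points of $\p$ need not span $E$. In that situation we find the natural representation inside $\p$ itself. This requires some notation and two lemmas.

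Suppose $c$ is minimal in $A$ and $X:=E_{\le c}$ is finite dimensional. We call $X$ a \emph{bottom space}; every side meeting $E_f$ nontrivially contains one. Let $Y$ be the side opposite to $X$. By \eqref{perp3}, $E_{\le c^*}=Y$. Hence $c$ is the least element of its chain in $T$, and all vectors of $Y$ are partners of all nonzero vectors of $X$. The image of $\p$ in $\gl(X)$ thus contains $\sl(X)$.

Fix a nonzero $e\in X$ and an isotropic $f\in Y$ with $\la e,f\ra=1$. Let $E^\flat$ be the space of vectors of $E$ orthogonal to $e$ and $f$, and put $X^\flat:=X\cap E^\flat$ and $Y^\flat:=Y\cap E^\flat$. Each $E_{\le t}$ other than $Y$ is orthogonal to $e$, and it either contains $e$ or is orthogonal to $f$. So each $E_{\le t}$ is the sum of its intersections with $E^\flat$ and $\C e\oplus\C f$. Consequently $E^\flat$ inherits a taut flag $\F^\flat$. Its type $T^\flat$ is obtained by lowering $d(c)$ and $d(c^*)$ by one, and deleting $c$ and $c^*$ if $\dim X=1$.

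Put $h:=e\dd f$ and $\m:=e\dd e^\perp\subset\p$. Then
\begin{equation}\label{decomposition}
\St_\F=\St_{\F^\flat}\oplus\C h\oplus\m\oplus(X^\flat\dd f),
\end{equation}
and the first three summands form the stabilizer of $\C e$. Let $\q$ be the stabilizer of $\C e$ in $\p$. We have $\p=\q\oplus(X^\flat\dd f)$, and we write $x\in\q$ as
$$x\equiv x^\flat+\lambda(x)h\pmod\m,\qquad x^\flat\in\St_{\F^\flat}.$$
By Theorem~\ref{known}, $\p^\flat:=\{x^\flat\mid x\in\q\}$ is a parabolic subalgebra of $\g(E^\flat)$ with taut flag $\F^\flat$. This holds also for $\g=\sl(V,V_*)$, where a multiple of $h$ corrects the trace.

The space $\m$ is an ideal of $\q$, and
\begin{equation}\label{heisenberg}
[e\dd y,e\dd y']=\la y',y\ra\,e\dd e\qquad\text{for }y,y'\in e^\perp.
\end{equation}
So $\m$ is nonabelian exactly in the symplectic case. The map $y\mapsto e\dd y$ identifies $Y^\flat$ with $\m/[\m,\m]$, and $x\in\q$ acts on this space by $\lambda(x)+x^\flat$.

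\begin{lemma}\label{separate}
Let $K$ be a finite intersection of subspaces $\Sigma(S)$. If $K\not\subset\C e$, then $K$ contains a point which does not contain $e$.
\end{lemma}

\begin{proof}
We may assume $e\in K\subset\Sigma(S)$. By \eqref{decomposition}, each $x\in S$ has the form $x_1+e\dd y$, with $y\in Y$ and $x_1\in\St_{\F^\flat}\oplus(X^\flat\dd f)$. Then $\Sigma(x)\subset\C e\oplus E^\flat$, and its projection to $E^\flat$ is $\Sigma(x_1)$. Hence there is a nonzero pure $u\in K\cap E^\flat$, and $u\in\sum_{x\in S}\Sigma(x_1)$. It suffices to find a finite $S'\subset\p$ with $u\in\Sigma(S')$ and $e\notin\Sigma(S')$.

By Proposition~\ref{tangent}, $u\dd H\subset\p$ for some ample $H$. If some $a\in H$ lies outside $E_f+\C u$, take $S'=\{u\dd a\}$. Then $u\in\Sigma(S')\subset\Span\{u,a\}$, and this span does not contain $e$.

Otherwise $E_f$ is infinite dimensional. For $x\in S$, choose a nonzero pure $a\in E_f\cap E^\flat$ orthogonal to $x_1E$, and a partner $b\in E^\flat$ of $a$ with $\la a,b\ra=1$. For a suitable scalar $\mu$, the element $x_2:=x_1+\mu\,a\dd b$ lies in $\g$. It has the same traces as $x$ on the infinite blocks, so $x_2\in\p$. Since $a$ is orthogonal to $x_1E+E_f$, the vector $b$ lies outside that space. Therefore $\Sigma(x_1)\subset\Sigma(x_2)\subset E^\flat$, and we take $S'=\{x_2\mid x\in S\}$.
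\end{proof}

Define
$$\p_f:=\{x\in\p\mid\Sigma(x)=0\},\qquad\s:=\{x\in\p\mid\Sigma(x)\subset\C e\}.$$
Nonzero vectors of $E_f$ in opposite sides are orthogonal partners. So $\p_f=\g(E)\cap(E_f\otimes E_f)$, and this is an abelian ideal of $\p$. Decomposing $E\otimes E$ by means of a graded complement of $E_f$ shows that $\s=(\p\cap(e\dd Y))+\p_f$.

In the linear case we also need the following elements. Let $E_{\le t}$ be finite dimensional and contain $e$. Choose an adapted basis $e_1,\ldots,e_k$ of $E_{\le t}\cap E^\flat$ and, by Lemma~\ref{basic}, partners $f_i\in Y^\flat$ of $e_i$ with $\la e_i,f_j\ra=\delta_{ij}$. Put
$$z_t:=kh-\sum_{i=1}^k e_i\dd f_i\in\q.$$
The operator $\ad z_t$ is diagonalizable, and its eigenvalues on $\m$ lie in $\{k,k+1\}$.

\begin{lemma}\label{findm}
If $\g=\g(E)$, then $\s$ is not nilpotent and $\m=[\s,\s]$. If $\g=\sl(V,V_*)$, then $\s$ is nilpotent; if in addition $\s\ne\p_f$, then $\m$ is the smallest $\q$-submodule $M\subset\s$ with $M+\p_f=\s$.
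\end{lemma}

\begin{proof}
If $\g=\g(E)$, then $\s=\C h+\m+\p_f\subset\q$. The assertions follow because $[\q,e\dd Y]\subset\m$, the ideal $\p_f$ is abelian, and $\ad h$ is invertible on $\m$.

Let $\g=\sl(V,V_*)$. Then $\s=\m+\p_f$ is a sum of two abelian ideals, hence nilpotent. Let $M$ be a $\q$-submodule with $M+\p_f=\s$. Put $Y_f:=Y\cap E_f$, and consider the $\q$-stable space $N:=\{y\in e^\perp\mid e\dd y\in M\}$. We must show that $N=e^\perp$.

Given $y\in e^\perp$, the module $M$ contains an element congruent to $e\dd y$ modulo $\p_f$. For a suitable $t$, this element has the form $e\dd(y+y_0)+\sum_{i=1}^k e_i\dd y_i$ with $y_0,\ldots,y_k\in Y_f$. Since $\ad z_t$ acts by $-1$ on each $e_i\dd y_i$, the first term lies in $M$. Thus $N+Y_f=e^\perp$.

As $\s\ne\p_f$, there is $y\in N\setminus Y_f$. Let $b\in Y_f$ have level $s$. The space $E_{\le s}$ is closed and does not contain $y$, so there is $a\in E_{<s^*}$ with $\la y,a\ra=1$. Then $b\dd a\in\q$ sends $y$ to $b$. Hence $Y_f\subset N$, and $N=e^\perp$.
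\end{proof}

\begin{proof}[Proof of Theorem~\ref{isomorphism}]
We may assume that $\p$ and $\tp$ are reduced. Proposition~\ref{witt} shows that (2) implies (3), and clearly (3) implies both (1) and (2). Let $\varphi:\p\to\tp$ be an isomorphism. Step 1 below shows that $E_f\ne0$ implies $\tE_f\ne0$, and the converse follows by symmetry. In view of Proposition~\ref{noends}, we may therefore assume $E_f\ne0$.

\smallskip
\emph{Step 1: matching bottom spaces.} We can choose a bottom space $X$ whose opposite side $Y$ satisfies $\dim Y/(Y\cap E_f)=\infty$. Indeed, if $Y\cap E_f$ has finite codimension in $Y$, then the isotropic space $E_f$ meets the side of $X$ in a finite-dimensional space, and we use the bottom space in $Y$ instead. Now every nonzero $u\in X$ has an orthogonal partner $a\notin E_f$, and $\Sigma(u\dd a)=\C u$. So every line in $X$ is a point, $X=\Sigma(S)$ for some finite $S$, and $\s\ne\p_f$.

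Let $K:=\pi(\C e)$. By Corollary~\ref{points}, all translates of $K$ under the group generated by $\exp(\tp)$ lie in $\Sigma(\varphi S)$. They span a finite-dimensional graded submodule, so $K\subset\tE_f$ by Lemma~\ref{move}.

Let $\n$ be the ideal of elements of $\tp$ which act by zero on all quotients of the flag. It is locally nilpotent by Engel's theorem. The image of $\p$ in $\gl(X)$ contains $\sl(X)$, so $\varphi^{-1}(\n)$ acts on $X$ by scalars. By Corollary~\ref{points}, $\n$ stabilizes $K$. Take a nonzero pure $v\in K$, and let $\tilde X$ be the bottom space in its side. If $v\notin\tilde X$, choose a partner $w$ of $v$ with $\la v,w\ra=1$. Then $\tilde X\dd w\subset\n$ and $(\tilde X\dd w)v=\tilde X$. In either case $K$ contains a nonzero $\tilde e\in\tilde X$. Lemma~\ref{separate} and the minimality of $K$ give $K=\C\tilde e$.

Define $\tilde\q$, $\tilde\s$, $\tilde\m$, and so on by means of $\tilde e$. Corollary~\ref{points} gives $\varphi(\q)=\tilde\q$. Since $\q=\p$ exactly when $\dim X=1$, we see that $\dim X=1$ if and only if $\dim\tilde X=1$. An element $x$ lies in $\p_f$ exactly when $\Sigma(x)$ contains no point. By Lemma~\ref{separate}, it lies in $\s$ exactly when $\Sigma(x)$ contains no point other than $\C e$. Hence $\varphi(\p_f)=\tp_f$ and $\varphi(\s)=\tilde\s$, and Lemma~\ref{findm} yields $\varphi(\m)=\tilde\m$.

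\smallskip
\emph{Step 2: matching $T^\flat$ and $\tilde T^\flat$.} On $\m/[\m,\m]$, the map $\varphi$ induces a linear bijection $\psi:Y^\flat\to\tilde Y^\flat$. It intertwines $\lambda(x)+x^\flat$ and $\tilde\lambda(\varphi x)+(\varphi x)^\flat$ for $x\in\q$. As $x^\flat$ and $(\varphi x)^\flat$ have finite rank, we get
\begin{equation}\label{intertwine}
\tilde\lambda(\varphi x)=\lambda(x),\qquad(\varphi x)^\flat=\psi x^\flat\psi^{-1}\ \text{ on }\tilde Y^\flat.
\end{equation}

Every nonzero pure $a\in(E^\flat)^\red$ has a partner $b\in E^\flat\setminus\C a$ with $a\dd b\in\p^\flat$. If its space of partners is infinite dimensional, choose $b$ orthogonal to $a$. If that space is finite dimensional, it does not contain $a$, and any nonzero partner will do by \eqref{partner}.

The symplectic case is recognized by $[\m,\m]\ne0$. Of the other two cases, $\p^\flat$ contains an operator of rank one on $Y^\flat$ only in the linear case. Thus $E$ and $\tE$ belong to the same case. We claim that $\psi$, extended to $E^\flat$ in the linear case, carries $\F^\flat$ to $\tilde\F^\flat$.

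In the symplectic case, \eqref{heisenberg} shows that $\psi$ is a multiple of an isometry. The claim follows from \eqref{intertwine} and the uniqueness in Theorem~\ref{known}.

In the linear case, let $a\ne0$ lie in the side of $E^\flat$ opposite to $Y^\flat$. The chain of this side has no cap, since $\p$ is reduced. Choose $b$ as above. By \eqref{intertwine}, the operator $y\mapsto\la\psi^{-1}y,a\ra\psi b$ on $\tilde Y^\flat$ comes from $\g(\tE^\flat)$. So the function $\la\psi^{-1}(\cdot),a\ra$ is given by pairing with a vector in the side opposite to $\tilde Y^\flat$. The same holds with $\p$ and $\tp$ interchanged. Hence $\psi$ extends to an isometry $E^\flat\to\tE^\flat$ carrying $\p^\flat$ to $\tp^\flat$, and the claim follows as before.

In the orthogonal case put $B(u,v):=\la\psi u,\psi v\ra$. For $a$ and $b$ as above, $\psi(a\dd b)\psi^{-1}$ is an element of $\g(\tE^\flat)$ with image $\Span\{\psi a,\psi b\}$. It is therefore a multiple of $\psi a\dd\psi b$, and so $B(\cdot,a)$ is a multiple of $\la\cdot,a\ra$. By linearity, a multiple of $B$ agrees with the given form on $E^\flat\times(E^\flat)^\red$. It follows that \eqref{perp1} and \eqref{perp2} hold for $\F^\flat$ with respect to $B$ as well, so $\psi\F^\flat$ is a flag of type $T^\flat$. For both forms the stabilizer of $\F^\flat$ lies in $\Lambda^2(E^\flat)^\red$, so the two stabilizers are the same set of operators. The uniqueness in Theorem~\ref{known} again gives the claim. Note that if $\dim X\ge2$, then $T^\flat$ has no cap, and $\psi$ is a multiple of an isometry.

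\smallskip
\emph{Step 3: matching the diagrams.} We have obtained an isomorphism of types $T^\flat\to\tilde T^\flat$, which sends the chain of $Y^\flat$ to that of $\tilde Y^\flat$. If $\dim X\ge2$, it sends the least element $c$ of the opposite chain to $\tilde c$. If $\dim X=1$, we extend it by $c\mapsto\tilde c$ and $c^*\mapsto\tilde c^*$. In both cases we get an isomorphism of types $T\to\tilde T$. Now $\Theta=\tau(\q)$, and
$$\tau(x)=\tau(x^\flat)+\lambda(x)(\delta_c-\delta_{c^*})\qquad\text{for }x\in\q.$$
By \eqref{intertwine}, our isomorphism carries $\Theta$ to $\tilde\Theta$. Thus (1) implies (2).

\smallskip
\emph{Step 4: the last assertion.} Assume that $\g$ is $\gl_\infty$ or $\sp_\infty$, or that $\dim X\ge2$. By Step 2, $\psi=\nu\psi_0$ on $Y^\flat$ for a scalar $\nu$ and an isometry $\psi_0:E^\flat\to\tE^\flat$. Extend $\psi_0$ by $e\mapsto\nu\tilde e$ and $f\mapsto\nu^{-1}\tilde f$. This isometry induces the isomorphism of Step 3, so it carries $\p$ to $\tp$. Composing with its inverse, we may assume that $\varphi$ is an automorphism of $\p$, that it acts trivially on $\m/[\m,\m]$, and that $\varphi(x)-x\in\m$ for all $x\in\q$.

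Put $z:=h$ if $\g=\g(E)$, and $z:=z_c$ if $\g=\sl(V,V_*)$; in the latter case $k=\dim X-1\ge1$. By \eqref{decomposition}, $\m$ is the sum of the eigenspaces of $\ad z$ in $\p$ with positive eigenvalues, and $X^\flat\dd f$ lies in an eigenspace with negative eigenvalue. As $\ad z$ is invertible on $\m/[\m,\m]$ and on $[\m,\m]$, the set $z+\m$ is a single orbit of $\exp(\ad\m)$. After composing $\varphi$ with an element of this group we may assume $\varphi(z)=z$. Then $\varphi$ preserves the eigenspaces of $\ad z$. It therefore fixes every eigenvector in $\q$ with nonpositive eigenvalue. It also fixes $e\dd Y^\flat$, which is a sum of eigenspaces, is complementary to $[\m,\m]$, and generates $\m$. So $\varphi$ is the identity on $\q$.

Finally let $x\in X^\flat\dd f$, and put $w:=\varphi(x)-x$. Since $[x,\m]\subset\q$, we have $[w,\m]=0$. That is, $we\dd y+e\dd wy=0$ for all $y\in e^\perp$. Taking $y\in\ker w$ outside $\C we$ gives $we=0$. Thus $w\in\q$ acts trivially on $\m/[\m,\m]$, and so $w\in\m$. But $w$ lies in an eigenspace with negative eigenvalue. Hence $w=0$, and $\varphi$ is the identity.
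\end{proof}

The proviso in the last assertion cannot be dropped, as an example from \cite[Section 5]{DP2} shows. Let $\{v_i\}$ and $\{v_i^*\}$, $i\in\Z_{>0}$, be dual bases of $V$ and $V_*$, and put
$$X_0:=\Span\{v_i\}_{i\ge2},\qquad X_1:=\Span\{v_1+v_i\}_{i\ge2},\qquad W:=\Span\{v_i^*\}_{i\ge2}.$$
The annihilator $\p$ of $v_1$ in $\sl(V,V_*)$ is a reduced parabolic subalgebra; it is the traceless part of $V\otimes W$. The linear map which fixes $v_1$ and sends $v_i$ to $v_1+v_i$ for $i\ge2$ normalizes $\p$. It carries the Levi component $\sl(X_0,W)$ to $\sl(X_1,W)$. No isometry does so, since $X_1^\perp=0$ while $X_0^\perp$ and $W^\perp$ are nonzero.

\section{Some further corollaries}

\begin{cor}
Isomorphic reduced parabolic subalgebras of $\g$ are conjugate. Each isomorphism class of parabolic subalgebras of $\g$ contains at most countably many conjugacy classes. If $\p$ is reduced, and either $\g$ is $\gl_\infty$ or $\sp_\infty$ or $\p$ stabilizes no line in $E$, then every automorphism of $\p$ extends to $\g$.
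\end{cor}

\begin{proof}
This follows from Theorems~\ref{conjugacy} and~\ref{isomorphism}, since a diagram is determined by its reduction together with the value of $d$ at the cap, if any, of each chain.
\end{proof}

For Borel subalgebras no traces are involved, and the classification becomes purely combinatorial.

\begin{cor}\label{borel}
The conjugacy classes of Borel subalgebras of $\g$ are in bijection with the isomorphism classes of types satisfying $d(c)=1$ for all $c\in C$, except that $d(c)=2$ is also allowed for $c=c^*$ in the orthogonal case.

For $\gl_\infty$ and $\sl_\infty$, these types are the countably infinite chains with labels $(m,n)$ of the form $(1,1)$, $(k,0)$, or $(0,k)$, where $1\le k\le\infty$, subject to two conditions:
\begin{itemize}
\item each point labeled $(k,0)$ is a limit from below both of points with $m\ne0$ and of points with $n\ne0$;
\item each point labeled $(0,k)$ is a limit from above of points of both kinds.
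\end{itemize}
The chains are taken up to isomorphism, and up to reversing the order while interchanging $m$ and $n$.
\end{cor}

\begin{proof}
A parabolic subalgebra $\p$ is a Borel subalgebra exactly when it is locally solvable. Its image in the endomorphisms of $\gr_c$ contains $\sl(\gr_c,\gr_{c^*})$ if $c\ne c^*$, and it equals $\so(\gr_c)$ or $\sp(\gr_c)$ if $c=c^*$. So the condition on $d$ is necessary. When it holds, all these images are abelian. Then $[\p,\p]$ consists of nilpotent operators, and $\p$ is locally solvable. There are no infinite blocks, so $\Theta=\a_\g(T)$, and no element of $A\setminus C$ has an immediate predecessor. Thus (T2) takes the stated form.
\end{proof}

For example, let $V$ and $V_*$ have bases $\{v_q\}$ and $\{w_q\}$ indexed by $\Q$, with $\la v_q,w_r\ra=1$ for $q>r$ and $\la v_q,w_r\ra=0$ otherwise. The elements $v_q\otimes w_r$ with $q\le r$ span a locally nilpotent Borel subalgebra of the kind discovered in \cite{DiP}. Its chain is obtained from $\Q$ by replacing each number with two consecutive points, labeled $(1,0)$ and $(0,1)$. A different chain is obtained by labeling two complementary dense subsets of $\Q$ with $(1,0)$ and $(0,1)$. In both examples the pairs in $V$ and in $V_*$ are ordered like $\Q$, and in every pair the predecessor is a dense hyperplane of the successor. Nevertheless the two Borel subalgebras are not isomorphic.

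Our last corollary measures how little of a parabolic subalgebra is captured by the isomorphism class of its Levi components.

\begin{cor}
The Lie algebra $\g$ has $2^{\aleph_0}$ pairwise nonisomorphic locally nilpotent Borel subalgebras. For every parabolic subalgebra $\p\subset\g$, there are $2^{\aleph_0}$ pairwise nonisomorphic self-normalizing parabolic subalgebras of $\g$ whose Levi components are isomorphic to those of $\p$.
\end{cor}

\begin{proof}
For a nonempty set $D\subset\Z_{>0}$, let $Q_D$ be a copy of $\Q$ labeled by the pairs $(k,0)$ and $(0,k)$ for $k\in D$, with each label occurring on a dense set. Let $T$ be either empty or the reduced type of $\p$. Place $Q_D$ below one chain of $T$, and place $Q_D^*$ above the opposite chain. The result is a type $T_D$ without caps which has the same blocks as $T$. Let $\p_D$ be the stabilizer in $\g$ of a flag of type $T_D$. It is self-normalizing by \cite[Theorems 5.6 and 6.6]{DP}.

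In one chain of $T_D$, the set of nonzero values of $d$ on every sufficiently short initial segment is $D$. By Theorem~\ref{isomorphism}, each isomorphism class therefore contains $\p_D$ for at most two sets $D$. If $T$ is empty, then $\p_D$ consists of nilpotent operators, so it is a locally nilpotent Borel subalgebra. Otherwise its Levi components are isomorphic to those of $\p$, because their isomorphism class depends only on the blocks, with their dimensions and involution \cite[Theorems 3.5, 6.2, and 6.3]{DP2}.
\end{proof}

\end{document}
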